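# Complete relaxation of dark solitons in exciton-polariton condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the final state of a dark soliton in a one-dimensional, incoherently pumped polariton condensate, using the open-dissipative model with a fully dynamical reservoir. We prove that every gray soliton relaxes to the homogeneous state if the polariton loss is weak enough, at any fixed pump ratio above threshold. For shallow solitons we prove this throughout the region of modulational stability. The exponential decay given by adiabatic theory is only a transient. The soliton leaves behind an explicit self-similar Burgers wave, whose density dip decays as $1/t$. For weak loss its depth is $\arccos v_0/(\sqrt{2\pi e}\,t)$ to leading order, where $v_0$ is the initial velocity.

## I. Introduction

An incoherently pumped polariton condensate is fed by a reservoir of excitons [1]. A density dip depletes the reservoir less than its surroundings do, so it receives extra gain and fills in. Smirnov, Smirnova, Ostrovskaya and Kivshar [2] described this process for dark solitons with an asymptotic theory related to that of Ref. [3]. They obtained trajectories and lifetimes in three regimes, with a contrast that eventually decays exponentially.

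Later work treated quasi-stationary solitons variationally [4], and shallow solitons through damped Korteweg–de Vries and Kadomtsev–Petviashvili equations [5]. The shelf emitted by a perturbed dark soliton has also been computed [5,6]. These are formal approximations on the time scale of the dissipation. They do not establish that the soliton and its radiation relax, or determine what remains afterwards.

Slow phase modulations of a driven condensate are known to obey, formally, the Kardar–Parisi–Zhang (integrated Burgers) equation [7]. Convergence to its self-similar solutions has been proved for parabolic systems with data locally close to a wave train [8]. For the reservoir model, Ref. [9] studies the Cauchy problem and spatially homogeneous solutions. Ref. [10] treats the nonlinear stability of plane waves in a model without a reservoir.

Two obstacles separate these results from the soliton problem. First, a soliton is a large perturbation, and even when it has become shallow its nonlinearity can far exceed the damping. Second, the reservoir damps short waves at a rate that vanishes as $k^{-2}$, while a local excess of reservoir density amplifies them.

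In this paper we follow the soliton for all time. The main step is a stability theorem for the background whose threshold in Sobolev norm does not shrink as the loss tends to zero. Its proof combines an exact dissipation identity with the invariants of the nonlinear Schrödinger (NLS) equation [11]. These invariants were used for Sobolev bounds in Ref. [12]. As in other problems with weak short-wave damping [13], we allow the highest norm to grow.

Section II gives the model and the main theorem, and Sec. III proves the stability of the background. Section IV shows that a gray soliton enters its basin of attraction. Section V derives the final decay law.

## II. The model and the main result

In the dimensionless variables of Ref. [2], put $\varepsilon=\bar\gamma_C$, $\gamma=\bar\gamma_R$, $R=\bar R$, $g=\bar g_R$ and $\Gamma=\gamma+R$. Write the reservoir perturbation as $m_R=\varepsilon n$. The model is then

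$$
\begin{aligned}
i\psi_t&=-\tfrac12\psi_{xx}+(|\psi|^2-1)\psi+\varepsilon\left(g+\tfrac i2R\right)n\psi,\\
n_t&=1-|\psi|^2-(\gamma+R|\psi|^2)n .
\end{aligned}\tag{1}
$$

The pump ratio is $P_0/P_{th}=\Gamma/\gamma$, and the background is modulationally stable when $\varepsilon g<\Gamma$ [2].

Let $\psi=\sqrt\rho\,e^{i\theta}$, $d=1-\rho$, $u=\theta_x$, $U=(d,u)$ and $V=(d,u,n)$. The NLS energy and momentum are

$$
E=\int\Big(\frac{\rho u^2}{2}+\frac{d_x^2}{8\rho}+\frac{d^2}2\Big)dx,\qquad \mathcal P=-\int d\,u\,dx .
$$

If $\sigma$ exchanges the two components of $U$, Eq. (1) becomes

$$
U_t=\sigma\partial_x\nabla E+\varepsilon F,\qquad F=(-R\rho n,\,-gn_x),\qquad n_t=d-(\gamma+R\rho)n. \tag{2}
$$

The phase obeys

$$
\theta_t=d-\tfrac14d_{xx}-\varepsilon gn+Q,\qquad Q=-\frac{u^2}2+\frac{d_x^2}{8\rho^2}-\partial_x\frac{d\,d_x}{4\rho}. \tag{3}
$$

The NLS soliton $\kappa\tanh\kappa x+iv$, with $0<v<1$ and $\kappa=\sqrt{1-v^2}$, corresponds to $U_v=(d_v,u_v)$, where

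$$
d_v=\kappa^2\operatorname{sech}^2\kappa x,\qquad u_v=-vd_v/\rho_v .
$$

It satisfies $\nabla E=v\nabla\mathcal P$ and $d\mathcal P(U_v)/dv=-4\kappa$. Its phase jump is $-2\arccos v$.

We use the norms

$$
\|U\|_j=\|d\|_{H^j}+\|u\|_{H^{j-1}},\qquad \|V\|_j=\|U\|_j+\|n\|_{H^j},
$$

and fix a large regularity index, $s=400$, which we have not optimized.

Let $\theta_\pm$ be the initial phases at $x=\pm\infty$, and define

$$
\nu=\frac{\Gamma-\varepsilon g}{\varepsilon R},\qquad
\Theta(z)=\theta_--2\nu\ln\left[1+\frac{e^{-(\theta_+-\theta_-)/2\nu}-1}{\sqrt{4\pi}}\int_{-\infty}^ze^{-y^2/4}dy\right]. \tag{4}
$$

**Theorem.** *Fix $g,\gamma,R>0$.*

*(a) For every $0<v_0<1$ and $C_0>0$ there are $\varepsilon_0,\alpha>0$ with the following property. If $0<\varepsilon\le\varepsilon_0$ and*

$$
\|U(0)-U_{v_0}\|_1\le\alpha,\qquad \|V(0)\|_{s+1}+\|V(0)\|_{L^1}\le C_0,
$$

*then the solution of (1) is global and $|\psi|^2\ge v_0^2/2$. As $t\to\infty$, uniformly in $x$ and with $z=x/\sqrt{\nu t}$,*

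$$
\begin{aligned}
\theta&=\Theta(z)+o(1),\\
1-|\psi|^2&=\frac{\Gamma}{\Gamma-\varepsilon g}\,\frac{\Theta''(z)}{t}+o(t^{-1}),\\
n&=\frac{1}{\Gamma-\varepsilon g}\,\frac{\Theta''(z)}{t}+o(t^{-1}).
\end{aligned}\tag{5}
$$

*(b) For every $0<\varepsilon<\Gamma/g$, the solution is global and obeys (5) whenever $\|V(0)\|_s+\|V(0)\|_{L^1}$ is sufficiently small.*

Part (a) includes the exact soliton with any smooth localized $n(0)$. Part (b) includes all solitons with $v_0$ close to 1 and small $n(0)$. Negative velocities follow by reflection.

The black soliton must be excluded. Equation (1) preserves odd $\psi$ with even $n$, so for such data the zero of the density never fills in.

Equation (1) is semilinear, and the usual local theory applies. The functions $\psi-\psi(0)$ and $n$ stay in $H^s$ as long as $\psi$ is bounded, and energy identities are justified by smooth approximation. In particular, $\theta_\pm$ are conserved. The last equation of (2) gives

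$$
|n(x,t)|\le e^{-\gamma t}|n(x,0)|+\int_0^te^{-\gamma(t-t')}|d(x,t')|\,dt'. \tag{6}
$$

## III. Nonlinear stability of the background

Fix $\varepsilon_*<\Gamma/g$. Throughout this section, constants are uniform in $0<\varepsilon\le\varepsilon_*$, including those implied by $\lesssim$ and $\asymp$.

### A. Linear excitations

Let $\hat f(k)=\int e^{-ikx}f\,dx$ and $\langle k\rangle=(1+k^2)^{1/2}$, and put

$$
c_k^2=1+\frac{k^2}4,\qquad q=\frac{|k|}{\sqrt{\varepsilon^2+k^2}},\qquad \Lambda=\frac{q^2}{c_k^2},\qquad |\hat V|_k=|\hat u|+\langle k\rangle(|\hat d|+|\hat n|).
$$

Equation (2) reads $\hat V_t=L_k\hat V+\hat N$. Its linear part is

$$
\hat d_t=ik\hat u-\varepsilon R\hat n,\qquad \hat u_t=ik(c_k^2\hat d-\varepsilon g\hat n),\qquad \hat n_t=\hat d-\Gamma\hat n .
$$

In terms of the coordinate vectors $\mathbf e_d,\mathbf e_u,\mathbf e_n$, the nonlinearity is

$$
N=-(du)_x\mathbf e_d+Q_x\mathbf e_u+R\,d\,n\,\mathbf e,\qquad \mathbf e=\varepsilon\mathbf e_d+\mathbf e_n. \tag{7}
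$$

Consider $\mathcal L=\frac12|\hat u|^2+\frac12c_k^2|\hat d|^2+\varepsilon\mathcal M$, where

$$
\mathcal M=-g\operatorname{Re}(\hat n^*\hat d)+\tfrac12(Rc_k^2+g\Gamma)|\hat n|^2-\varsigma\frac{\Lambda}{k^2}\operatorname{Re}[(ik\hat u)^*\hat d].
$$

For $\varsigma=0$, the linear flow gives the exact identity

$$
\dot{\mathcal L}=-\varepsilon g|\hat d-\Gamma\hat n|^2-\varepsilon R(\Gamma c_k^2-\varepsilon g)|\hat n|^2,
$$

and $2\mathcal L\ge|\hat u|^2+(c_k^2-\varepsilon g/\Gamma)|\hat d|^2+\varepsilon Rc_k^2|\hat n|^2$.

The $\varsigma$ term is a compensator in the sense of Ref. [14]. It adds to $\dot{\mathcal L}$ the quantity

$$
\varsigma\varepsilon\Big\{-\Lambda|\hat u|^2+q^2|\hat d|^2-\varepsilon g\Lambda\operatorname{Re}(\hat n^*\hat d)+\varepsilon R\frac\Lambda{k^2}\operatorname{Re}[(ik\hat u)^*\hat n]\Big\}.
$$

Since $\varepsilon\Lambda/|k|\le\Lambda^{1/2}\le1$, a small fixed $\varsigma>0$ gives

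$$
\mathcal L\asymp|\hat u|^2+c_k^2(|\hat d|^2+\varepsilon|\hat n|^2),\qquad
\dot{\mathcal L}\le-c\varepsilon\big(\Lambda|\hat u|^2+|\hat d|^2+c_k^2|\hat n|^2\big). \tag{8}
$$

**Lemma 1.** *For $t\ge0$,*

$$
|e^{tL_k}\hat V|_k\lesssim e^{-c\varepsilon\Lambda t}|\hat V|_k,\qquad
|e^{tL_k}\mathbf e|_k\lesssim\langle k\rangle\big(e^{-\Gamma t}+\varepsilon e^{-c\varepsilon t}+|k|e^{-c\varepsilon\Lambda t}\big).
$$

*The $(d,n)$ block of $e^{tL_0}$ is $O(e^{-c\varepsilon t})$.*

*Proof.* Equation (8) gives the first bound for $\hat u$ and $\hat d$, and the equation for $\hat n$ extends it to that component. The same argument at $k=0$ with $\hat u=0$ gives the last claim. Next,

$$
e^{tL_k}\mathbf e_n=e^{-\Gamma t}\mathbf e_n-\varepsilon\int_0^te^{(t-t')L_k}(R\mathbf e_d+igk\mathbf e_u)e^{-\Gamma t'}dt' .
$$

Thus $|e^{tL_k}\mathbf e|_k\lesssim\langle k\rangle(e^{-\Gamma t}+\varepsilon e^{-c\varepsilon\Lambda t})$, which suffices for $|k|\ge\varepsilon$. At $k=0$ the formula gives $e^{-\Gamma t}+\varepsilon e^{-c\varepsilon t}$. For $|k|\le\varepsilon$, Duhamel's formula with $L_k-L_0=O(k)$ adds $O(|k|e^{-c\varepsilon\Lambda t})$, after reducing $c$. ∎

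### B. Energy estimates

Put $A=\|d\|_\infty+\|d_x\|_\infty+\|u\|_\infty$. Assign weight $a$ to each of the factors $\partial^ad$, $\partial^an$ and $\partial^{a-1}u$. A *monomial* is a product of such factors and a smooth function of $d<1$. Its weight is the sum of the weights of its factors.

**Lemma 2.** *Let $j\ge2$, and let $A$, $\|n\|_\infty$ and $1/\rho$ be bounded. The integral of a monomial with weight at most $2j$ and at least two factors is $O(\|V\|_j^2)$, or $O(\|U\|_j^2)$ if $n$ is absent. If there are at least three factors and exactly one involves $n$, the integral is*

$$
O\big(\|n\|_\infty\|U\|_j^2+A\|n\|_{H^j}\|U\|_j\big).
$$

*Proof.* Integrate by parts until every factor has weight $a_i\le j$. Choose $\vartheta_i\in[a_i/j,1]$ with $\sum\vartheta_i=2$. By the Gagliardo–Nirenberg inequality, a factor derived from $f\in\{d,u,n\}$ is bounded in $L^{2/\vartheta_i}$ by $C\|f\|_\infty^{1-\vartheta_i}\|f\|_{H^j}^{\vartheta_i}$, with $H^{j-1}$ for $f=u$. Hölder's inequality gives the first claim.

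In the second case, let $\vartheta$ be the exponent of the $n$ factor. The bound is then $C(\|n\|_\infty\|U\|_j^2)^{1-\vartheta}(A\|n\|_{H^j}\|U\|_j)^{\vartheta}$. ∎

We use the following classical fact [11]. For every $j\ge1$, the cubic NLS equation has a local conservation law with a real, polynomial, phase-invariant density and flux. The density is $\frac12|\partial^j\psi|^2$ plus terms containing at most $2j-2$ derivatives.

Average this density with its mirror image and express it through $U$. Subtract its constant and linear parts, which are separately conserved. Integration gives an NLS invariant $I_j(U)$ made of monomials with at least two factors and weight at most $2j$.

The quadratic part of $I_j$ is reflection invariant and is conserved by the flow $\hat d_t=ik\hat u$, $\hat u_t=ikc_k^2\hat d$. Conservation fixes the ratio of the diagonal coefficients and forces the coefficient of $\hat d^*\hat u$ to be real, hence even in $k$. Reflection forces that coefficient to be odd, so it vanishes. The quadratic part is therefore

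$$
\frac12\int\omega_j(k)\big(|\hat u|^2+c_k^2|\hat d|^2\big)\frac{dk}{2\pi},
$$

where $\omega_j$ is an even polynomial with leading term $k^{2j-2}$. Adding a multiple of $E$ to $I_j$, we arrange that $\omega_j\asymp\langle k\rangle^{2j-2}$.

Introduce the slow time $\tau=1+\varepsilon t$ and the functionals

$$
\mathcal F_j=I_j+\varepsilon\int\omega_j\mathcal M\,\frac{dk}{2\pi},\qquad
\mathcal D_j=\|d\|_{H^{j-1}}^2+\|n\|_{H^j}^2+\int\langle k\rangle^{2j-2}\Lambda|\hat u|^2dk .
$$

**Lemma 3.** *There is $\delta_1\in(0,\frac12)$ such that, for $4\le j\le s$ and $A+\|n\|_\infty\le\delta_1$,*

$$
\mathcal F_j\asymp\|U\|_j^2+\varepsilon\|n\|_{H^j}^2,\qquad
\frac{d\mathcal F_j}{d\tau}+c\mathcal D_j\le C(\|n\|_\infty+A^2)\mathcal F_j. \tag{9}
$$

*Proof.* The proof of Lemma 2 bounds the nonquadratic part of $I_j$ by $CA\|U\|_j^2$. Together with (8), this gives the equivalence.

Since $I_j$ is an NLS invariant, $\dot I_j=\varepsilon\langle\nabla I_j,F\rangle$. Hence *every* term of $\dot{\mathcal F}_j$ carries a factor $\varepsilon$. The quadratic terms are those of the linear flow, and by (8) they contribute at most $-c\mathcal D_j$ to $d\mathcal F_j/d\tau$. The remaining terms are of three kinds.

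1. The invariant $I_j$ and the first term of $\mathcal M$ produce monomials with weight at most $2j$, at least three factors and exactly one $n$. Lemma 2 applies to these.
2. The first two terms of $\mathcal M$ produce pairings of $n$ with the product $dn$. These are $O\big(\|n\|_{H^j}(A\|n\|_{H^j}+\|n\|_\infty\|U\|_j)\big)$.
3. Since $\varepsilon\Lambda/|k|\le\Lambda^{1/2}$, the compensator produces at most
$$
C\mathcal D_j^{1/2}\big(\|du\|_{H^{j-1}}+\|dn\|_{H^{j-1}}+\|Q\|_{H^{j-2}}\big)\lesssim\mathcal D_j^{1/2}\big[(A+\|n\|_\infty)\|U\|_j+A\|n\|_{H^j}\big].
$$

Now $\|n\|_{H^j}\le\mathcal D_j^{1/2}$, so Young's inequality gives (9). ∎

### C. Relaxation of small excitations

**Proposition 4.** *There are $\delta_0,T_0>0$, independent of $\varepsilon\le\varepsilon_*$, with the following property. Suppose that*

$$
\|V(0)\|_s\le\delta\le\delta_0,\qquad \sup_{|k|\le\varepsilon}|\hat V(k,0)|\le B,\qquad \delta\le B\le\delta_0\varepsilon^{-1/8}.
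$$

*Then the solution is global and $\rho\ge\frac12$. For $\tau\ge8T_0/\varepsilon$,*

$$
\|\partial_x^rV\|_\infty\lesssim B\varepsilon^{r+3/4}\tau^{-(r+1)/2}\quad(0\le r\le4),\qquad
\|(d,n)\|_\infty\lesssim B\varepsilon^{3/4}\tau^{-1}. \tag{10}
$$

*Proof.* Work on the maximal time interval on which

$$
A+\|n\|_\infty\le\delta_1,\qquad \int_\tau^{2\tau}(\|n\|_\infty+A^2)\,d\tau'\le\eta\quad\text{for all }\tau\ge1. \tag{11}
$$

All time intervals below are truncated to this one. Choose $\eta$ so that the integrating factor of (9) between $\tau'$ and $\tau$ is at most $2\tau/\tau'$. Then

$$
\mathcal F_s\lesssim\delta^2\tau,\qquad \int_\tau^{2\tau}\mathcal D_4\,d\tau'\lesssim\mathcal F_4(\tau). \tag{12}
$$

We shall improve both bounds in (11), which proves that the interval is infinite.

*Step 1: decay of the energy.* We use Fourier splitting [15]. For a large constant $N_0$, let $M(\tau)$ be the supremum of $|\hat u(k,\tau')|$ over $\tau'\le\tau$ and $q^2\le\min(\frac12,N_0/\tau')$. In this set $|k|\le\varepsilon$ and $|k|\lesssim\varepsilon\tau'^{-1/2}$.

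For $\tau\ge2N_0$ we have $\Lambda\gtrsim N_0/\tau$, unless $q^2\le N_0/\tau$ or $k^2\ge\tau/N_0$. The first exceptional region is controlled by $M$ and the second by $\mathcal F_s$. For $N_0$ large this gives

$$
c\mathcal D_4\ge\frac4\tau\mathcal F_4-\frac C\tau\big(\varepsilon M^2\tau^{-1/2}+\delta^2\tau^{5-s}\big).
$$

For $\tau\le2N_0$ the same inequality follows from (12). Integrating (9), we obtain

$$
\mathcal F_4\lesssim\delta^2\tau^{-3}+\varepsilon M^2\tau^{-1/2}.
$$

At the frequencies entering $M$, Duhamel's formula with (7) and Lemma 1 yields

$$
|\hat u(k,\tau)|\lesssim B+\frac{|k|}\varepsilon\int_1^\tau\mathcal F_4\,d\tau'+\int_1^\tau\mathcal D_4\,d\tau'+\sup_{\tau'\le\tau}\|d\|_{L^2}\|n\|_{L^2}.
$$

By (6) and a dyadic summation of (12), the right side is $O(B+\varepsilon M^2)$. Since $\varepsilon B$ is small, continuity gives $M\lesssim B$. Using (6) again,

$$
\mathcal F_4+\|n\|_{L^2}^2\lesssim\Phi(\tau):=\delta^2\tau^{-3}+\varepsilon B^2\tau^{-1/2}. \tag{13}
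$$

Together with (6), this improves the first bound in (11).

*Step 2: early times.* Put $T=T_0/\varepsilon$. The constant $T_0\ge\max(1,\varepsilon_*)$ is fixed in Step 4, and $\delta_0$ is chosen last. Splitting $\hat u$ at $|k|=\varepsilon$ shows that

$$
a(\tau):=\int|\hat V|_k\,dk\lesssim(\varepsilon\mathcal F_4)^{1/2}+\mathcal D_4^{1/2}.
$$

Also $A\lesssim a$ and $\|n\|_\infty\lesssim\mathcal D_4^{1/2}$. For $\tau\le8T$, the integral in (11) is therefore

$$
\lesssim(\tau\Phi)^{1/2}+(1+\varepsilon\tau)\Phi\lesssim\delta+B\varepsilon^{1/4},
$$

which is less than $\eta/2$ for small $\delta_0$.

By (12) there is a time $\tau_1\in[T,2T]$ with $\mathcal D_4(\tau_1)\lesssim\Phi(T)/T$. At that time

$$
a(\tau_1)\lesssim B\varepsilon^{5/4}\lesssim B\varepsilon^{3/4}\tau_1^{-1/2}. \tag{14}
$$

The amplitude is now much smaller than $\varepsilon$, so the nonlinearity can be treated as a perturbation of the damping.

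*Step 3: smoothing.* Let $\tau_0\ge T$, and suppose that $a(\tau_0)\lesssim B\varepsilon^{3/4}\tau_0^{-1/2}$. On $[\tau_0,4\tau_0]$ define

$$
K=\tau_0^{1/32},\qquad \mu=\min(q,K^{-1}),\qquad W=[1+(\tau-\tau_0)\mu^2]^8,\qquad a_W=\int W|\hat V|_k\,dk .
$$

Equation (12) and $\tau_0\ge1/\varepsilon$ give $\|V\|_s\lesssim\delta\tau_0$. Hence, for $r\le4$,

$$
\int_{|k|>K}|k|^r|\hat V|_k\,dk\lesssim\delta\tau_0K^{r+3/2-s}\lesssim\delta\tau_0^{-11}. \tag{15}
$$

For $|k|\le K$ we have $\Lambda\gtrsim\mu^2$. Moreover, each such $k$ falls into one of two cases:

- $|k|\le\varepsilon$ and $\mu=q\asymp|k|/\varepsilon$;
- $\mu\gtrsim K^{-1}$.

For any elapsed slow time $\lambda>0$, it follows that

$$
\frac{|k|\langle k\rangle}{\varepsilon}(1+\lambda\mu^2)^8e^{-c\Lambda\lambda}\lesssim\lambda^{-1/2}+\frac{K^2}\varepsilon e^{-c'\lambda/K^2}. \tag{16}
$$

The integral of the right side over $[0,3\tau_0]$ is $O(\tau_0^{1/2}+K^4/\varepsilon)=O(\varepsilon^{-5/8}\tau_0^{1/2})$.

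Apart from outer derivatives, (7) consists of analytic functions of $(d,d_x,u,n)$ that are at least quadratic. Since $\mu$ is subadditive, their Fourier transforms have $W$-weighted $L^1$ norm $O(a\,a_W)$ when $a$ is small.

In Duhamel's formula, use $W(\tau)\le W(\tau')[1+(\tau-\tau')\mu^2]^8$. Estimate (16) covers the outer derivatives and the last term in the bound for $e^{tL_k}\mathbf e$. The other two terms of that bound have weighted time integral $O(K)$. With (15), we obtain

$$
\sup a_W\le Ca(\tau_0)+C\delta\tau_0^{-3}+C\varepsilon^{-5/8}\tau_0^{1/2}(\sup a_W)^2 .
$$

Since $B\varepsilon^{1/8}$ is small, continuity gives

$$
\sup_{[\tau_0,4\tau_0]}a_W\le2C\big(a(\tau_0)+\delta\tau_0^{-3}\big), \tag{17}
$$

with $C$ independent of $T_0$.

*Step 4: late times.* At $\tau=2\tau_0$, split the integral defining $a$ at $\tau_0\mu^2=N_1$. If $T_0$ is large in terms of $N_1$, the inner region has length $O(\varepsilon\sqrt{N_1/\tau_0})$. There we use the Cauchy–Schwarz inequality and (13). In the outer region $W\ge N_1^8$, and we use (17). Fixing $N_1$ large, and then $T_0$, we find

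$$
a(2\tau_0)\le\tfrac12a(\tau_0)+CB\varepsilon\tau_0^{-1/2}.
$$

Starting from (14), the hypothesis of Step 3 therefore holds at every $\tau_0=2^i\tau_1$, with one constant.

For $\tau\in[2\tau_0,4\tau_0]$, $|k|\le K$ and $r\le4$, we have $|k|^r\lesssim\varepsilon^r\tau^{-r/2}W$. This is immediate in the first case of Step 3. In the second case, $|k|^r/W\lesssim\tau_0^{-7}\lesssim\varepsilon^4\tau^{-2}$. Together with (15) and (17), this proves the first bound in (10) for $\tau\ge4T$.

Finally, at each $x$ the pair $(d,n)$ solves the $(d,n)$ block of $L_0$ with forcing $[u_x-(du)_x]\mathbf e_d+R\,d\,n\,\mathbf e$. Integrating from $4T$ with Lemma 1 gives, for $\tau\ge8T$,

$$
\|(d,n)\|_\infty\lesssim e^{-c\tau}a(4T)+\big(B\varepsilon^{3/4}+B^2\varepsilon^{3/2}\big)\tau^{-1}.
$$

This completes (10). For $\tau\ge8T$ the integral in (11) is then $O(B\varepsilon^{3/4})<\eta/2$, which closes the argument. ∎

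## IV. Dynamics of a deep soliton

We now show that the data of part (a) reach the hypotheses of Proposition 4. The equation of motion below is the balance law obtained formally in Ref. [2]. We need it with an error estimate.

### A. The force on the soliton

Let $n_v$ be the decaying solution of $-vn_v'+(\gamma+R\rho_v)n_v=d_v$, and put

$$
h(v)=\int n_v\,(g\,d_v'+Rv\,d_v)\,dx .
$$

**Lemma 5.** *$h(v)>0$ for $0<v<1$.*

*Proof.* Let $y=\int_0^x(\gamma+R\rho_v)\,dx'$ and $f=d_v/(\gamma+R\rho_v)$. Then $n_v(y)=\int_0^\infty e^{-y'}f(y+vy')\,dy'>0$. Since $f$ is even and decreases with $|y|$, we have $n_v(-y)>n_v(y)$ for $y>0$. Since $d_v'$ is odd and positive for $x<0$, both terms of $h$ are positive. ∎

Differentiating the equation for $n_v$ and taking $L^2$ estimates gives $\|n_v\|_{H^s}\lesssim\|d_v\|_{H^s}$. We may therefore fix $v_1\in(v_0,1)$ with $\|(U_{v_1},n_{v_1})\|_s\le\delta_0/2$. This choice is independent of $\varepsilon$, because $\delta_0$ is. By Lemma 5, the solution of

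$$
\dot v=\frac{\varepsilon h(v)}{4\sqrt{1-v^2}},\qquad v(0)=v_0, \tag{18}
$$

reaches $v_1$ at a time $t_1$ with $\varepsilon t_1$ independent of $\varepsilon$. In the rest of this section, constants may depend on $v_0$, $v_1$ and $C_0$.

### B. Control of the radiation

We use Proposition 1 of Ref. [16]. In our units, it states that the Hessian $\mathcal H$ of $E-v\mathcal P$ at $U_v$ satisfies $\langle\mathcal Hw,w\rangle\ge c\|w\|_1^2$ when $w$ is orthogonal to $U_v'$ and $\nabla\mathcal P(U_v)$. The constant is uniform for $v$ in compact subsets of $(0,1)$.

While $U$ is near the soliton family, with $v_0/2\le v\le(1+v_1)/2$, define $v(t)$, $X(t)$ and $w$ by

$$
\mathcal P(U)=\mathcal P(U_v),\qquad U=U_v(\cdot-X)+w,\qquad \langle w,U_v'(\cdot-X)\rangle=0 .
$$

From now on all profiles are centered at $X$. Since $\langle\nabla\mathcal P(U_v),w\rangle=O(\|w\|_1^2)$, coercivity gives

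$$
Y:=E(U)-E(U_v)\asymp\|w\|_1^2 .
$$

The reservoir equation bounds $\|n\|_{H^1}$. Differentiating the two constraints then gives $\dot v=O(\varepsilon)$ and $\dot X-v=O(\|w\|_1+\varepsilon)$.

The reservoir error $\tilde n=n-n_v$ obeys

$$
\tilde n_t+(\gamma+R\rho)\tilde n=(1+Rn_v)(d-d_v)+(\dot X-v)n_v'-\dot v\,\partial_vn_v .
$$

With $S(t)=\sup_{t'\le t}\|w\|_1$, this implies $\|\tilde n\|_{H^1}\lesssim S+\varepsilon+e^{-\gamma t/2}$. The same bound holds for $\|F-F_v\|_1$, where $F_v=(-R\rho_vn_v,-gn_v')$.

Put $G=\nabla E(U)-v\nabla\mathcal P(U)$, so that $G=\mathcal Hw+O(\|w\|_1^2)$ in $H^{-1}\times L^2$. Equation (2) gives exactly $\dot Y=\varepsilon\langle G,F\rangle$. We show that the part of this expression linear in $w$ is a time derivative, up to small errors.

Write $F_v=\beta\,\partial_vU_v+F^\perp$, choosing $\beta$ so that $\langle\nabla\mathcal P(U_v),F^\perp\rangle=0$. Since $\mathcal H\partial_vU_v=\nabla\mathcal P(U_v)$, we have $\langle G,\partial_vU_v\rangle=O(S^2)$. For the remaining part define

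$$
\varphi(x)=\sigma\int_x^\infty e^{-\varepsilon(x'-x)}F^\perp(x')\,dx',\qquad Z=\langle w,\varphi\rangle .
$$

Then $\varphi'=-\sigma F^\perp+\varepsilon\varphi$, and $\varphi$ and $\partial_v\varphi$ are $O(\varepsilon^{-1/2})$ in $H^1$. Using (2) and $\nabla\mathcal P(U)=-\sigma U$, we find

$$
\dot Z=-\langle G,\sigma\varphi'\rangle-(\dot X-v)\langle U,\varphi'\rangle+O(\varepsilon^{1/2})=\langle G,F^\perp\rangle+O(S^2+\varepsilon^{1/2}).
$$

The last equality uses $\langle U_v,\sigma F^\perp\rangle=0$. Consequently,

$$
\frac d{dt}(Y-\varepsilon Z)=\varepsilon\,O\big(S^2+\varepsilon^{1/2}+e^{-\gamma t/2}\big),\qquad |\varepsilon Z|\lesssim\varepsilon^{1/2}.
$$

Gronwall's inequality gives $S^2\lesssim\alpha^2+\varepsilon^{1/2}$ for $t\le t_1$.

The momentum balance is

$$
-4\kappa\dot v=\varepsilon\langle\nabla\mathcal P(U),F\rangle=-\varepsilon h(v)+\varepsilon\,O(S+\varepsilon+e^{-\gamma t/2}).
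$$

Thus $v(t)$ follows (18) with error $O(\alpha+\varepsilon^{1/4})$. For small $\alpha$ and $\varepsilon$, the decomposition persists up to $t_1$, and $\rho\ge v_0^2/2$ there.

### C. Entry into the basin of attraction

Suppose that $\|w\|_2\le1$, so that $A$ is bounded, and let $3\le j\le s+1$. Product estimates give

$$
\big\|\partial^j\psi-\psi\,[\,i\partial^{j-1}u-\partial^jd/(2\rho)\,]\big\|_{L^2}\lesssim\|U\|_{j-1}.
$$

With Lemma 2, this shows that

$$
I_j\ge c\|U\|_j^2-C\|U\|_{j-1}^2,\qquad |\dot I_j|\lesssim\varepsilon\|V\|_j^2 .
$$

Differentiating the reservoir equation gives, inductively, $\|n\|_{H^j}\lesssim1+\sup_{t'\le t}\|d\|_{H^j}$. Induction on $j$ and Gronwall's inequality now yield $\|V\|_{s+1}\le C$ for $t\le t_1$.

Interpolating with the bounds of Sec. IV B, we see that $\|w\|_s$ and $\|\tilde n(t_1)\|_{H^s}$ tend to zero as $\alpha,\varepsilon\to0$. This justifies the assumption $\|w\|_2\le1$ by continuity, and gives $\|V(t_1)\|_s\le\delta_0$.

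For $|k|\le\varepsilon$, Lemma 1 and (7) give $|\hat V(k,t_1)|\lesssim1+\varepsilon t_1$. We may therefore take $B\ge\delta_0$ independent of $\varepsilon$, and $B\le\delta_0\varepsilon^{-1/8}$ holds for small $\varepsilon$. Proposition 4 applies from time $t_1$.

In part (b), Proposition 4 applies from time zero with $\varepsilon_*=\varepsilon$.

## V. The diffusive stage

### A. Convergence to the Burgers wave

Now fix $\varepsilon$ and allow constants to depend on it. By (10), $\|\partial_x^rV\|_\infty\lesssim t^{-(r+1)/2}$ for $r\le4$, and $\|(d,n)\|_\infty\lesssim t^{-1}$. The pair

$$
\Big(d-\frac{\Gamma u_x}{\varepsilon R},\ n-\frac{u_x}{\varepsilon R}\Big)
$$

solves the exponentially stable $(d,n)$ block of $L_0$. Its forcing is a combination of $u_{xt}$, $(du)_x$ and the product $dn$, each of which is $O(t^{-3/2})$. Hence

$$
d=\frac{\Gamma\theta_{xx}}{\varepsilon R}+O(t^{-3/2}),\qquad n=\frac{\theta_{xx}}{\varepsilon R}+O(t^{-3/2}). \tag{19}
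$$

Substituting into (3), we obtain

$$
\theta_t+\tfrac12\theta_x^2=\nu\theta_{xx}+O(t^{-3/2}). \tag{20}
$$

For a large time $t_2$, let

$$
\bar\theta(t)=-2\nu\ln\big[e^{\nu(t-t_2)\partial_x^2}e^{-\theta(t_2)/2\nu}\big]
$$

be the Cole–Hopf solution of (20) without the error term. The maximum principle gives $\|\theta-\bar\theta\|_\infty\lesssim t_2^{-1/2}$ for all $t\ge t_2$.

The function $\theta(t_2)$ is bounded and has limits $\theta_\pm$. The heat-kernel formula therefore gives $\bar\theta-\Theta(x/\sqrt{\nu t})\to0$ uniformly. Letting $t\to\infty$ and then $t_2\to\infty$ proves the first line of (5).

The rescaled phase $\theta(z\sqrt{\nu t},t)$ has a uniformly bounded third derivative in $z$. By interpolation, its second derivative converges uniformly to $\Theta''$. Thus $\nu t\,\theta_{xx}-\Theta''(z)\to0$, and (19) gives the remaining lines of (5). This completes the proof of the Theorem. ∎

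### B. The remnant of the soliton

For a soliton, $\theta_+-\theta_-=-2\arccos v_0\ne0$. Then $\Theta''$ is nonzero and has zero integral, so the remnant consists of a dip and a hump. In particular,

$$
\lim_{t\to\infty}t\,\big(1-\min_x|\psi|^2\big)=\frac{\Gamma}{\Gamma-\varepsilon g}\max_z\Theta''(z)>0. \tag{21}
$$

No exponential law can therefore describe the density minimum at late times. The gain restores the density but cannot remove the phase jump. The jump drives a current, and the divergence of that current sustains the dip.

For small $\varepsilon$, expanding (4) gives

$$
\Theta''(z)=\frac{\arccos v_0}{2\sqrt\pi}\,z\,e^{-z^2/4}+O(\varepsilon).
$$

The dip lies near $x=\sqrt{2\nu t}$, and the limit (21) equals $\arccos v_0/\sqrt{2\pi e}+O(\varepsilon)$. The time unit of Ref. [2] is $\hbar/(g_Cn_C^0)$, where $g_C$ is the polariton interaction constant and $n_C^0$ is the background density. In physical units,

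$$
n_C^0-n_C^{\min}(t)\simeq\frac{\hbar\arccos v_0}{\sqrt{2\pi e}\;g_C\,t}. \tag{22}
$$

To leading order, this depth is independent of the pump and of all reservoir parameters.

## VI. Conclusions

We have proved that gray solitons relax completely in the one-dimensional open-dissipative model, without eliminating the reservoir. The result covers every nonzero initial velocity at sufficiently weak loss, and shallow solitons at all modulationally stable parameters. It is robust to small perturbations of the initial state.

The lifetimes of Ref. [2] describe the first stage of the relaxation. The final stage is a diffusive wave with the explicit profile (5). Its depth decays as $1/t$ and records the initial velocity of the soliton.

The proof does not give a numerical value of $\varepsilon_0$ or locate the crossover between the two stages. It also leaves open deep solitons at strong loss, transverse perturbations of stripes, and the effect of noise.
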